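\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\gg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}

\title{Large $p$-groups of automorphisms of curves:\\ short proofs of the theorems of Giulietti and Korchm\'aros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a curve of genus $\gg\ge2$ over an algebraically closed field of odd characteristic $p$. Giulietti and Korchm\'aros classified the actions on $\cX$ of $p$-groups $S$ with
$$|S|>\textstyle\frac{p^2}{p^2-p-1}(\gg-1).$$
We deduce their classification, in about a page, from the Hurwitz and Deuring--Shafarevich formulas and the Burnside basis theorem. We also reprove their results on the structure of $S$ and on the full automorphism group of a Nakajima extremal curve. For the latter, a count of Sylow $p$-subgroups replaces the classification of the simple groups with dihedral or semidihedral Sylow $2$-subgroups.
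\end{abstract}

\section{Introduction}
Throughout, $\K$ denotes an algebraically closed field of odd characteristic $p$, and curves over $\K$ are projective, non-singular and irreducible. We fix a curve $\cX$ of genus $\gg\ge 2$ and $p$-rank $\gamma$, with function field $\K(\cX)$ and (finite) $\K$-automorphism group $\aut(\cX)$. The curve is \emph{ordinary} when $\gamma=\gg$.

Stichtenoth \cite{sti73} bounded the order of a $p$-subgroup $S$ of $\aut(\cX)$ which fixes a point. Nakajima \cite{nak} brought the $p$-rank into the problem and showed that
\begin{equation}\label{naka}
|S|\le \textstyle\frac{p}{p-2}(\gg-1)\qquad\mbox{whenever }\gamma\ge2.
\end{equation}
If $\gamma\ge2$ and some $S$ attains (\ref{naka}), then $\cX$ is called a \emph{Nakajima extremal curve}. After treating the range $|S|>2(\gg-1)$ in \cite{gk3}, Giulietti and Korchm\'aros \cite{gk} obtained the three theorems below, the first being their main result. Our purpose is to give simpler proofs of all three.

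\begin{theorem}\label{princ}
For a $p$-subgroup $S$ of $\aut(\cX)$ with
\begin{equation}\label{hyp}
|S|>\textstyle\frac{p^2}{p^2-p-1}(\gg-1),
\end{equation}
one of the following holds.
\begin{itemize}
\item[\rm(i)] $\gamma=0$, and exactly one place ramifies in $\K(\cX)|\K(\cX)^S$, the ramification being total.
\item[\rm(ii)] $\cX$ is ordinary of genus $p-1$, and $|S|=p$.
\item[\rm(iii)] $\cX$ is an ordinary Nakajima extremal curve, $|S|\ge p^2$, and $S$ has exactly $p-1$ subgroups $M$ such that $\K(\cX)|\K(\cX)^M$ is unramified and $\K(\cX)^M$ is the function field of a curve as in {\rm(ii)}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{princ1}
Suppose that {\rm(iii)} holds. Then $S$ has two generators. If one of the $p-1$ subgroups $M$ is abelian, then $S$ is of maximal nilpotency class. If two of them are abelian and $|S|\ne p^2$, then $\gg=p^2(p-2)+1$ and $S$ is isomorphic to the unitriangular group $UT(3,p)$ of order $p^3$.
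\end{theorem}

\begin{theorem}\label{fullaut}
Suppose that $\cX$ is Nakajima extremal, and let $S$ be a Sylow $p$-subgroup of $G=\aut(\cX)$. If $S$ is normal in $G$, then $G=S\rtimes H$ where $H$ embeds in a dihedral group of order $2(p-1)$. Otherwise $p=3$, and $S$ has a subgroup $M$ of index $3$ which is normal in $G$ and such that $G/M$ embeds in $GL(2,3)$.
\end{theorem}

Two points of wording differ from the arXiv version of \cite{gk}, to whose numbering we refer. In (iii), the extensions counted are those belonging to subgroups of $S$, as they are in the proof given there; Corollary \ref{count} counts them without this restriction. In Theorem \ref{princ1}, the exception $|S|=p^2$, which appears in \cite[Proposition 6.4]{gk}, is made explicit. Section \ref{examples} shows that both points are necessary.

The original proof of Theorem \ref{princ} starts from the bounds of Stichtenoth and Nakajima and a fixed point result for zero $p$-rank. It then studies the abelian case, the normal subgroups of $S$ and the corresponding quotient curves, finds the Frattini subgroup, and concludes that two point stabilizers generate $S$. We make two changes. First, the Hurwitz formula is applied before the $p$-rank is considered. This turns (\ref{hyp}) into one inequality which yields both possible ramification types, with no need for the earlier bounds. Second, generation by two stabilizers is proved directly, which removes the study of normal subgroups altogether.

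The proof of Theorem \ref{fullaut} in \cite[Section 7]{gk} is an induction through minimal normal subgroups. It relies on the theorems of Gorenstein--Walter and Alperin--Brauer--Gorenstein, on Dickson's list of the finite subgroups of $PGL(2,\K)$, and on the results of Valentini and Madan \cite{vm}. None of these is used here. Our main observation is that different Sylow $p$-subgroups have disjoint short orbits (Lemma \ref{disjoint}). The Hurwitz formula then shows that there are fewer than $p^2$ of them, and this reduces the problem to a hyperelliptic curve.

Several ingredients come from earlier work. Combining the two ramification formulas is the method of \cite{nak} and \cite[Proposition 3.3]{gk}, and our count of maximal subgroups is that of \cite[Proposition 3.12]{gk}. Generation by inertia groups is a standard device for covers of the line, and the commutator argument of Section \ref{structure} is classical. Lemma \ref{orbits} follows the usual analysis of short orbits in \cite{sti73,nak}. Its closest model is the zero $p$-rank case, where each Sylow $p$-subgroup corresponds to a single point; see Tafazolian \cite[Section 3]{taf}, who follows \cite{gk10}. The automorphism groups of the curves in (ii) are treated in \cite{vm,vgvv,taf}, so Lemma \ref{base} is known; we include a short proof. We are not aware of a proof of Theorems \ref{princ}--\ref{fullaut} other than that in \cite{gk}.

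\section{Background and Preliminary Results}
Let $G$ be a subgroup of $\aut(\cX)$, and $\cX/G$ the curve with function field $\K(\cX)^G$. An orbit of $G$ is \emph{short} if its points $P$ have non-trivial stabilizers $G_P$. The group is \emph{semiregular} if it has no short orbit, that is, if $\K(\cX)|\K(\cX)^G$ is unramified. We write $G_P=G_P^{(0)}\supseteq G_P^{(1)}\supseteq\cdots$ for the ramification groups at $P$. The Hurwitz formula reads
\begin{equation}\label{hur}
2\gg-2=|G|(2\gg(\cX/G)-2)+\sum_{P\in\cX}d_P,\qquad d_P=\sum_{j\ge0}(|G_P^{(j)}|-1).
\end{equation}
For a $p$-group $S$ whose short orbits have lengths $\ell_1,\dots,\ell_k$, the Deuring--Shafarevich formula \cite[Theorem 11.62]{hkt} reads
\begin{equation}\label{ds}
\gamma-1=|S|(\gamma(\cX/S)-1)+\sum_{i=1}^k(|S|-\ell_i).
\end{equation}
The group $G_P^{(1)}$ is the unique Sylow $p$-subgroup of $G_P$. The following three standard facts are needed for Theorem \ref{fullaut}, but not for Theorems \ref{princ} and \ref{princ1}.
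\begin{itemize}
\item[(A)] If $G_P^{(2)}$ is trivial, then $[G_P:G_P^{(1)}]$ divides $|G_P^{(1)}|-1$; see \cite[Chapter IV, \S2]{serre}.
\item[(B)] A cyclic extension of $\K(x)$ of degree $p$ has an equation $y^p-y=f(x)$ where every pole of $f$ has order prime to $p$. The poles are the branch points, and $d_P=(p-1)(m+1)$ over a pole of order $m$; see \cite[Section 3.7]{stibook}.
\item[(C)] The holomorphic differentials of the form $df/f$ make up an $\F_p$-space of dimension $\gamma$, and a basis of this space is linearly independent over $\K$; see \cite{serre58}.
\end{itemize}
From group theory we use the theorems of Sylow and Schur--Zassenhaus and the basic properties of a finite $p$-group $S$; see \cite{hup}. Namely, a proper subgroup of $S$ is properly contained in its normalizer, so that maximal subgroups are normal of index $p$. Their intersection is the Frattini subgroup $\Phi(S)$. By the Burnside basis theorem, $S/\Phi(S)$ is an $\F_p$-space, and every minimal generating set of $S$ maps to a basis of it.

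\section{Proof of Theorem \ref{princ}}\label{main}
In this section $S$ is a $p$-subgroup of $\aut(\cX)$ satisfying (\ref{hyp}).

\begin{proposition}\label{ram}
The curve $\cX/S$ is rational. Either {\rm(i)} of Theorem \ref{princ} holds, or $S$ has exactly two short orbits $\Omega_1,\Omega_2$. In the latter case $|S_P|=p$ and $S_P^{(2)}=1$ for all $P\in\Omega_1\cup\Omega_2$, and
\begin{equation}\label{genus}
\gg-1=\gamma-1=\textstyle\frac{p-2}{p}|S|.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Omega_1,\dots,\Omega_k$ be the short orbits. Give $\Omega_i$ the weight $w_i=d_P/(2|S_P|)$, where $P\in\Omega_i$, and put $u=1-1/p$, $v=1-1/p^2$. Recall that $S_P^{(0)}=S_P^{(1)}=S_P$. If $S_P^{(2)}=1$, then $w_i=1-1/|S_P|$. Otherwise $d_P\ge 2(|S_P|-1)+(p-1)$, and so $w_i\ge1$. Hence $w_i=u$ if $|S_P|=p$ and $S_P^{(2)}=1$, while $w_i\ge v$ in every other case.

Let $\bar\gg$ be the genus of $\cX/S$. By (\ref{hur}), $\bar\gg+\sum w_i=1+(\gg-1)/|S|$. Thus the assumptions $\gg\ge2$ and (\ref{hyp}) say that
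$$1<\bar\gg+w_1+\dots+w_k<u+v.$$
As $u+v<1+u<2\le 3u$, this forces $\bar\gg=0$, and either $k=1$, or $k=2$ and $w_1=w_2=u$.

If $k=1$, then (\ref{ds}) gives $\gamma=1-|\Omega_1|$. So $\gamma=0$ and $|\Omega_1|=1$, which is (i). If $k=2$, then (\ref{hur}) and (\ref{ds}) show that both $\gg-1$ and $\gamma-1$ equal $(2u-1)|S|$.
\end{proof}

Assume from now on that (i) fails. By (\ref{genus}), $\cX$ is an ordinary Nakajima extremal curve, and (ii) holds if $|S|=p$.

\begin{lemma}\label{gen}
$S=\langle S_P,S_Q\rangle$ for any $P\in\Omega_1$ and $Q\in\Omega_2$.
\end{lemma}
\begin{proof}
Otherwise some maximal subgroup $M$ of $S$ contains $S_P$ and $S_Q$. Being normal, $M$ contains all point stabilizers of $S$. Then $\cX/M\to\cX/S$ is an unramified cover of degree $p$ of a rational curve, and the Hurwitz formula gives $\gg(\cX/M)=1-p<0$.
\end{proof}

\begin{proposition}\label{third}
If $|S|\ge p^2$, then {\rm(iii)} of Theorem \ref{princ} holds.
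\end{proposition}
\begin{proof}
For a semiregular subgroup $M$ of $S$, equations (\ref{hur}), (\ref{ds}) and (\ref{genus}) give
$$\gg(\cX/M)-1=\gamma(\cX/M)-1=\textstyle\frac{p-2}{p}[S:M].$$
So $\cX/M$ has genus $p-1$ precisely when $[S:M]=p$, and then $\cX/M$, with the group $S/M$, is as in (ii). It remains to count the semiregular maximal subgroups of $S$.

Let $a$ and $b$ generate the groups $S_P$ and $S_Q$ of Lemma \ref{gen}. Both have order $p<|S|$, so $\{a,b\}$ is a minimal generating set of $S$ and maps to a basis of $S/\Phi(S)$. Therefore $S$ has $p+1$ maximal subgroups. Exactly one of them contains $a$, and exactly one, a different one, contains $b$. A normal subgroup is semiregular if and only if it contains neither $a$ nor $b$. This leaves $p-1$ subgroups.
\end{proof}

This completes the proof of Theorem \ref{princ}.

\section{Proof of Theorem \ref{princ1}}\label{structure}
Let $|S|=p^n$ with $n\ge2$, and keep the generators $a,b$ from the last proof. The abelian group $S/S'$ is generated by two elements of order $p$ and maps onto $S/\Phi(S)$. Hence $[S:S']=p^2$.

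Suppose that a semiregular maximal subgroup $M$ is abelian. Then $S=M\langle a\rangle$, and $\varphi(m)=m^{-1}a^{-1}ma$ defines an endomorphism of $M$ which commutes with conjugation by $a$. If $L\le M$ is normal in $S$, then so is $\varphi(L)$, and both $M$ and $a$ centralize $L/\varphi(L)$. Thus $[L,S]=\varphi(L)$. In particular, $S/\varphi(M)$ is generated by a central subgroup and one further element, so it is abelian. Hence $S'=\varphi(M)$ and
$$|\ker\varphi|=[M:S']=p.$$
The lower central series of $S$ is therefore $S,\varphi(M),\varphi^2(M),\dots$, and every factor after the first has order at most $p$. As $|\varphi(M)|=p^{n-2}$, the class of $S$ is $n-1$, the largest possible.

If $M^*$ is a second abelian maximal subgroup, then $M\cap M^*$ is central in $S=MM^*$ and hence lies in $\ker\varphi$. Its order is $p^{n-2}$, so $n\le3$. For $n=3$, the commutator $[a,b]$ is central of order $p$. These relations, together with $a^p=b^p=1$, define $UT(3,p)$. Comparing orders gives $S\cong UT(3,p)$, and (\ref{genus}) gives the genus.\qed

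\section{Proof of Theorem \ref{fullaut}}
In this section $\cX$ is Nakajima extremal, $G=\aut(\cX)$, $S$ is a Sylow $p$-subgroup of $G$, and $s$ is the number of Sylow $p$-subgroups. Since $\frac{p}{p-2}>\frac{p^2}{p^2-p-1}$ and $\gamma\neq0$, every Sylow $p$-subgroup $T$ falls under the second case of Proposition \ref{ram}. Let $\Omega(T)$ be the union of its two short orbits. This set has size $\omega=2|S|/p$, and
$$2\gg-2=(p-2)\omega.$$

Let $W$ be the set of points $P$ for which $p$ divides $|G_P|$. It is the union of the sets $\Omega(T)$. For $P\in W$, choose a Sylow $p$-subgroup $T$ containing $G_P^{(1)}$. Then $G_P^{(1)}=T_P$ has order $p$, and $G_P^{(2)}=T_P^{(2)}=1$. With (A), this gives
\begin{equation}\label{local}
|G_P|\mbox{ divides }p(p-1),\qquad d_P=|G_P|+p-2\qquad(P\in W),
\end{equation}
where $d_P$ now refers to $G$.

\begin{lemma}\label{disjoint}
If $T\ne S$ is a Sylow $p$-subgroup, then $\Omega(S)\cap\Omega(T)=\emptyset$. Consequently $S\cap T$ is semiregular, and $|W|=s\omega$.
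\end{lemma}
\begin{proof}
Suppose that $P$ lies in both sets, say $P\in\Omega_1$. Then $R=S\cap T$ contains $S_P=G_P^{(1)}=T_P$. As $R\ne S$, Lemma \ref{gen} shows that $R$ contains no $S_Q$ with $Q\in\Omega_2$. So the points with non-trivial stabilizer in $R$ all lie in $\Omega_1$, and $P$ is one of them.

The normalizer $U$ of $R$ in $T$ permutes these points. Thus each element of $U$ takes $P$ into the $S$-orbit of $P$, and we obtain the inclusion of sets $SU\subseteq SG_P$. Since $R\ne T$, the group $U$ properly contains $R=S\cap U$. Therefore
$$p|S|\le|SU|\le|SG_P|=|S||G_P|/p\le(p-1)|S|,$$
a contradiction.
\end{proof}

\begin{lemma}\label{orbits}
If $s>1$, then $G$ has exactly two short orbits, namely $W$ and an orbit $\Delta$ of length $(p-2)(s-1)\omega$. Moreover, $s-1$ divides $p(p-1)$.
\end{lemma}
\begin{proof}
Let $h$ be the genus of $\cX/G$. Let $W$ consist of $\mu\ge1$ orbits of $G$, and let $\Delta$ be the union of the other $\nu$ short orbits. By (\ref{local}), the points of $W$ contribute $\mu|G|+(p-2)s\omega$ to (\ref{hur}). Those of $\Delta$ have $d_P=|G_P|-1$ and contribute $\nu|G|-|\Delta|$. Hence
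$$|\Delta|=(2h-2+\mu+\nu)|G|+(p-2)(s-1)\omega.$$
Since $|\Delta|\le\nu|G|/2$ and $s>1$, we get $2h+\mu+\nu/2<2$. So $h=0$, $\mu=1$ and $\nu\le1$. In particular,
\begin{equation}\label{order}
|G|=s\omega|G_P|\qquad(P\in W).
\end{equation}
If $\nu=0$, then $|G|=(p-2)(s-1)\omega<ps\omega$, against (\ref{order}). Thus $\nu=1$, and $\Delta$ has the stated length. This length divides $|G|$, so $s-1$ divides $s|G_P|$ and hence $|G_P|$. Now apply (\ref{local}).
\end{proof}

\begin{lemma}\label{base}
If $s>1$ and $|S|=p$, then $p=3$ and $G$ embeds in $GL(2,3)$.
\end{lemma}
\begin{proof}
By Proposition \ref{ram} and (B), $\cX$ has an equation $y^p-y=f(x)$ where $f$ has just two poles, both simple. Then $x$ satisfies a quadratic equation over $\K(y)$, so $\cX$ is hyperelliptic. The hyperelliptic involution $\iota$ is central in $G$, and therefore its $2\gg+2=2p$ fixed points form a union of short orbits of $G$. Here $\omega=2$, and $s\ge p+1$ by Sylow's theorem. Thus $|W|>2p$, and the fixed points of $\iota$ form the orbit $\Delta$. Now $2p=2(p-2)(s-1)\ge 2p(p-2)$ gives $p=3$.

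So $\gg=\gamma=2$, and $G$ acts linearly on the two-dimensional $\F_3$-space in (C). An element of the kernel fixes every holomorphic differential. It then fixes their ratios, which generate the fixed field of $\iota$, so it is $1$ or $\iota$. But $\iota$ multiplies holomorphic differentials by $-1$. Hence the action is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fullaut}]
Suppose first that $s=1$. Then $G/S$ acts faithfully on the rational curve $\cX/S$ and preserves the pair of branch points, which we take to be $x=0$ and $x=\infty$. The subgroup fixing both is $SG_P/S$, where $P\in\Omega_1$, and its order divides $p-1$ by (\ref{local}). Hence, for a suitable $c\in\K^*$, the group $G/S$ lies in the dihedral group formed by the maps $x\mapsto\lambda x$ and $x\mapsto\lambda c/x$ with $\lambda\in\F_p^*$. The Schur--Zassenhaus theorem provides a complement $H$ to $S$.

Suppose now that $s>1$. Take a Sylow $p$-subgroup $T\ne S$ and put $M=S\cap T$. The normalizer of $T$ in $S$ is $M$, so $T$ has $[S:M]$ conjugates under $S$. By Lemma \ref{orbits},
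$$[S:M]\le s-1<p^2.$$
Therefore $M$ has index $p$ in both $S$ and $T$, and is normal in both. It is semiregular by Lemma \ref{disjoint}, so $\cY=\cX/M$ has genus and $p$-rank $p-1$ by (\ref{hur}) and (\ref{ds}). The group $\langle S,T\rangle/M$ acts faithfully on $\cY$. Thus $\cY$ is Nakajima extremal, the Sylow $p$-subgroups of $\aut(\cY)$ have order $p$ by (\ref{genus}), and $S/M$, $T/M$ are two of them. By Lemma \ref{base} applied to $\cY$, we have $p=3$ and $\aut(\cY)$ embeds in $GL(2,3)$.

It remains to see that $M$ is normal in $G$. Two distinct subgroups of order $3$ in $GL(2,3)$ are, in a suitable basis, the upper and lower unitriangular groups. They generate $SL(2,3)$, so $8$ divides $|G|$. In (\ref{order}), $\omega$ is twice an odd number and $|G_P|$ divides $6$. Hence $s$ is even. Since $s\ge4$ and $s-1$ divides $6$, we get $s=4$. The Sylow $3$-subgroups are then $S$ and the three conjugates of $T$ under $S$. Their intersection is $M$. So $M$ is normal in $G$, and $G/M\le\aut(\cY)$ embeds in $GL(2,3)$.
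\end{proof}

\begin{corollary}\label{count}
In case {\rm(iii)}, consider all the subfields of $\K(\cX)$ which are function fields over $\K$ of curves as in {\rm(ii)}, and over which $\K(\cX)$ is Galois and unramified. There are $p-1$ of them if $S$ is normal in $\aut(\cX)$, in particular whenever $p\ge5$. Otherwise there are five.
\end{corollary}
\begin{proof}
By (\ref{genus}), $S$ is a Sylow $p$-subgroup, and the Galois groups in question have order $(\gg-1)/(p-2)=|S|/p$. So they are exactly the semiregular maximal subgroups of the Sylow $p$-subgroups. For $s=1$, Proposition \ref{third} applies. For $s>1$, each of the four Sylow $3$-subgroups contributes the normal subgroup $M$ and one more. Any two Sylow subgroups meet in $M$, so the total is five.
\end{proof}

\section{Examples}\label{examples}
\subsection{Cases $|S|=p^2,p^3$}
For $q\in\{p,p^2\}$, let $\cX$ be given by $(x^p-x)(y^q-y)=1$, and put $t=x^p-x$. The extensions $\K(x)|\K(t)$ and $\K(y)|\K(t)$ ramify only at $t=\infty$ and $t=0$ respectively, totally and with trivial second ramification groups. Their compositum $\K(\cX)$ thus has a Galois group $S$ of order $pq$ with two short orbits, of weights $1-1/p$ and $1-1/q$.

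For $q=p$ this is the Artin--Mumford curve. It is in case (iii), and all $p-1$ subgroups $M$ are cyclic. So the exception $|S|=p^2$ in Theorem \ref{princ1} is needed. For $q=p^2$ we get $\gg-1=p(p^2-p-1)$. The two sides of (\ref{hyp}) are equal, and none of (i), (ii), (iii) holds. So the bound (\ref{hyp}) is sharp for every odd $p$.

\subsection{Case $p=3$, $|S|=27$}
Let $\cY$ be the ordinary genus $2$ curve $y^3-y=-x+1/x$ of \cite[Proposition 2.1]{gk}. As a double cover of the $y$-line, it is branched at the roots of $(y^3-y)^2+1$, that is, at $\F_9\setminus\F_3$. This set is invariant under $PGL(2,3)$, which therefore lifts to a group of $48$ automorphisms of $\cY$. Let $\K(\cX)$ be the maximal unramified elementary abelian $3$-extension of $\K(\cY)$. It has degree $9$, and every automorphism of $\K(\cY)$ extends to it. Thus $\gg=\gamma=10$, and $\aut(\cX)$ has a subgroup of order $432$ mapping onto $PGL(2,3)$. So $\cX$ is Nakajima extremal with a non-normal Sylow $3$-subgroup, and the value five in Corollary \ref{count} does occur.

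\end{document}
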